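\documentclass{article}
\usepackage{amsmath}
\numberwithin{equation}{section}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\kt{k_{\rm B}T}
\def\okappa{\overline{\kappa}}
\def\eps{\epsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}

\title{Fluid membranes at two loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}
A fluid bilayer resists bending, but not shear. When it is not
under tension it undulates at all wavelengths, and the short undulations
modify its response to the long ones. Its rigidity $\kappa$, its Gaussian
rigidity $\okappa$ and its tension $\tau$ therefore depend on
the length $\ell$ at which they are probed. This dependence sets the size beyond which
a membrane crumples, the size distribution of vesicles,
and the dilution at which a lamellar phase melts.

These matters are reviewed by Peliti~\cite{Peliti}, who derives the
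renormalization group flow to one loop. That result is due to Peliti and
Leibler~\cite{PL} and to F\"orster, Kleinert and Polyakov~\cite{FKP},
following Helfrich~\cite{Helfrich85}. Later work has clarified
the roles of the tension and of the measure~\cite{DL,Cai}. The flow has
also been recovered from a derivative expansion~\cite{BKS} and from the functional
renormalization group~\cite{CZ}, which at zero tension gives back the one-loop
coefficients. The one-loop law is still the one quoted
today~\cite{Mouhanna}.

Beyond one loop I know only of partial results. The model has been solved
for large embedding dimension $d$~\cite{DG}. Two-loop vacuum
diagrams have been used to compute the static potential of the
rigid string~\cite{GK}, but they do not determine the
two-loop flow of the rigidities. The closest work is that of Yang~\cite{Yang},
who kept one two-loop contribution, that of the Liouville action.
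It opposes the softening, and suggested a crumpling
transition at finite rigidity.

In this paper I compute the complete two-loop flow of $\kappa$, $\okappa$
and $\tau$ in the rigidity-dominated regime, for all $d$. For $d=3$
the rigidities obey
\begin{equation}
\ell\frac{\partial\kappa}{\partial\ell}=-\frac{3\kt}{4\pi}
-\frac{(\kt)^2}{8\pi^2\kappa},\qquad
\ell\frac{\partial\okappa}{\partial\ell}=\frac{5\kt}{6\pi},
\label{three}
\end{equation}
both up to terms of order $(\kt)^3/\kappa^2$. The second loop thus
{\em enhances\/} the softening, and cancels in the Gaussian
rigidity.

In the next section I shall define the model and identify its counterterms.
The flow equations are stated and discussed in the following one.
The last section applies them to the persistence length and to the sizes of
vesicles, each of which acquires a new universal exponent. The calculations
are given in Appendices A to D, and Appendix E checks the
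hardest of them against the semiflexible chain.

\section{The Helfrich hamiltonian and its counterterms}
We consider a symmetric membrane of fixed topology, without self-avoidance,
governed by the hamiltonian~\cite{CH}
\begin{equation}
F=\int\d A\left[\tau_0+\frac{\kappa_0}{2}H^2+\okappa_0K\right].
\label{ham}
\end{equation}
Here $\vec H$ is the trace of the curvature tensor $\vec\Omega_{ij}$, and
$2K=H^2-\vec\Omega_{ij}\cdot\vec\Omega^{ij}$. We continue the internal
dimension to $D=2+\eps$ at a fixed number $N$ of normal directions;
$d$ will always stand for $N+2$.

The measure is the usual geometric one~\cite{Peliti,Cai}. In the gauges used
below its Jacobians are ultralocal, and equal one in dimensional
regularization. (The curvature measure proposed in ref.~\cite{Helfrich98} differs from it by
a nonlocal determinant, and defines another model.)

In the Monge representation $\vec r=(x,h(x))$, where $h$ has $N$ components.
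Denoting derivatives by lower indices, we have
\begin{equation}
\begin{gathered}
g_{ij}=\delta_{ij}+u_{ij},\qquad u_{ij}=h_i\cdot h_j,\qquad
(P^{-1})^{ab}=\delta^{ab}+h^a_ih^b_i,\\
H^2=(g^{ij}h_{ij})\cdot P\,(g^{kl}h_{kl}).
\end{gathered}
\label{monge}
\end{equation}
We shall rely on three facts.
\begin{itemize}
\item[(i)] {\em The height is not renormalized.} At $D=2$ the slopes are
dimensionless. A counterterm is therefore a local function of the slopes with either two
more derivatives or one factor $\tau_0$. Rotations act by
$\delta h^a=\omega^a_ix_i+\omega^b_ih^bh^a_i$. In a one-particle irreducible
loop diagram with an insertion of $h^bh^a_i$, each external leg carries a
derivative, and the remaining degree of divergence is $-1$. This operator
thus needs no counterterm. By the Ward identity argument familiar from the
nonlinear $\sigma$-model~\cite{BZL}, the counterterms are then invariant under the
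unrenormalized rotations. They have the form (\ref{ham}), and neither $h$
nor $x$ is rescaled.
\item[(ii)] {\em The infrared cutoff can be chosen freely.} Minimal
counterterms do not change if the propagator is modified at small
wavenumbers only~\cite{Collins}.
\item[(iii)] {\em The Gaussian curvature is an evanescent operator.}
Its integral is topological only at $D=2$, and the pole in $\okappa_0$ must
be inserted in loop diagrams, as stressed for strings in
ref.~\cite{DFG}. A finite change of its coefficient amounts to a change
of scheme~\cite{DFG,Dugan}, apart from the topological constant that it adds to the free energy.
We may therefore choose its finite part at our convenience.
\end{itemize}
On a flat background we take this finite part to be zero. To two loops,
$\okappa_0$ then appears only through its quartic vertex, with momenta
$(k,-k,k',-k')$. This vertex vanishes: if $h$ depends on two coordinates
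only, the manifold is the product of a surface with a flat space, and
$\int\d A\,K$ is again topological. On the sphere, on the contrary, the pole in $\okappa_0$
will be essential.

\section{The renormalization group flow}
The expansion parameter is
\begin{equation}
\alpha(\ell)=\frac{\kt}{4\pi\kappa(\ell)},
\end{equation}
where $\ell$ is a length measured in the {\em embedding\/} space. We assume
$\alpha\ll1$ and $\tau\ell^2\ll\kappa$, and we absorb the additive,
cutoff-dependent shift of the tension in $\tau_0$. The calculation yields
\begin{align}
\ell\frac{\partial\kappa}{\partial\ell}&=-\frac{\kt}{4\pi}
\left[d+\frac{d^2+7d-26}{2}\,\alpha+O(\alpha^2)\right],\label{fk}\\
\ell\frac{\partial\okappa}{\partial\ell}&=\frac{\kt}{4\pi}
\left[\frac{2(8-d)}{3}+\frac{(d-3)(26-d)}{3}\,\alpha+O(\alpha^2)\right],
\label{fg}\\
\ell\frac{\partial\tau}{\partial\ell}&=\tau
\left[(d-2)\,\alpha+\frac32(d-2)^2\alpha^2+O(\alpha^3)\right].\label{ft}
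\end{align}
If lengths are rescaled at each step, as in ref.~\cite{Peliti}, one adds
$2\tau$ to the last equation. The first term in each bracket is the known
one~\cite{Peliti,CZ}.

\smallskip\leftline{\em Bending rigidity}\nobreak\noindent
Equation (\ref{fk}) is obtained in Appendices A and B from the
height correlation function. A change of scheme,
$\kappa\to\kappa+\kt(a_0+a_1\alpha+\ldots)$, affects the bracket only at order
$\alpha^2$. The coefficient
\begin{equation}
b=\tfrac12(d^2+7d-26)
\end{equation}
is therefore universal.

It is positive for all $d\ge3$, and equals 2 for $d=3$. The two-loop flow thus
has no fixed point at finite rigidity. In our notation, the term kept
by Yang~\cite{Yang} would give $b=-(26-d)/4$. His sign is right for
$d\to0$, the limit for which his argument was designed, but the full
coefficient changes sign at $d=(\sqrt{153}-7)/2\simeq2.68$.

\smallskip\leftline{\em Gaussian rigidity}\nobreak\noindent
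The combination $\kappa_+=\kappa+\okappa/2$ is read from the free energy of a
sphere of radius $R$, with its $4N$ zero modes held fixed:
\begin{equation}
{\cal F}(R)=8\pi\kappa_+(R)+\kt\left[2N\ln\alpha(R)+{\rm const.}+O(\alpha)\right].
\label{sphere}
\end{equation}
The logarithm accounts for the missing modes. With it separated out in this way,
the two-loop coefficient is universal in the same sense as $b$. Appendix D gives
\begin{equation}
\ell\frac{\partial\kappa_+}{\partial\ell}=-\frac{\kt}{4\pi}\,
\frac{4(d-2)}{3}\left[1+\frac d2\,\alpha+O(\alpha^2)\right].\label{fp}
\end{equation}
Since $\okappa=2(\kappa_+-\kappa)$, we obtain eq.~(\ref{fg}) from
\begin{equation}
(d^2+7d-26)-\tfrac43d(d-2)=\tfrac13(d-3)(26-d).
\end{equation}

The two terms on the left come from separate calculations, and neither
vanishes at $d=3$ or $d=26$. It is striking that the same numbers
govern the one-loop amplitude of the Nambu--Goto string. Its divergence
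is proportional to $d-8$, while its Polchinski--Strominger term is proportional to
$d-26$ and is absent for $d=3$~\cite{DFG}. I have not derived a
relation between the two problems, and none is used here.

\smallskip\leftline{\em Tension}\nobreak\noindent
Equation (\ref{ft}) is derived in Appendix C. As for any anomalous
dimension, its second coefficient depends on the definition of the coupling.
It is given in the modified minimal subtraction scheme. To one loop,
the coefficient of $q^4$ in the fluctuation spectrum of a membrane under tension
corresponds in this scheme to a rigidity $\kappa(\ell)-N\kt/4\pi$, with
$\ell=\sqrt{\kappa/\tau}$.

\smallskip\leftline{\em Checks}\nobreak\noindent
The calculation passes three tests.
\begin{itemize}
\item The double poles, and the poles multiplying $\ln q$, must cancel
in the height correlation function. They do so for all $N$, among three
separately computed terms: see eq.~(\ref{cancel}).
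\item The only genuine two-loop integral is evaluated for all $D$. At $D=1$ it
agrees, for all $N$, with the transfer operator of the semiflexible chain
(Appendix E).
\item For $d\to\infty$ the one-loop saddle point is exact~\cite{DG}. It is
expressed in terms of a length $\ell'$ measured along the membrane, and
the ratio of projected to true area is
$\ell^2/\ell'^2=1-(d\,\kt/4\pi\kappa_0)\ln(\ell'/\ell_0)=\kappa/\kappa_0$,
where $\ell_0$ is the molecular size.
Hence $\d\ln\ell'/\d\ln\ell=1+d\alpha/2+\ldots$ This predicts the
terms $d^2\alpha/2$ in (\ref{fk}) and $-d^2\alpha/3$ in (\ref{fg}).
\end{itemize}

\section{Persistence length and vesicle sizes}
We now set $d=3$, and let the suffix 0 denote values at the scale
$\ell_0$. Since $\ell\,\partial\alpha/\partial\ell=3\alpha^2+2\alpha^3+\ldots$,
we have $\int\alpha\,\d\ln\ell=\frac13\ln(\kappa_0/\kappa)+O(\alpha)$. Therefore
\begin{align}
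\kappa(\ell)&=\kappa_0-\frac{\kt}{4\pi}\left[3\ln\frac{\ell}{\ell_0}
+\frac23\ln\frac{\kappa_0}{\kappa(\ell)}+O(\alpha)\right],\label{ik}\\
\kappa_+(\ell)&=\kappa_{+0}-\frac{\kt}{4\pi}\left[\frac43\ln\frac{\ell}{\ell_0}
+\frac23\ln\frac{\kappa_0}{\kappa(\ell)}+O(\alpha)\right],\label{ip}\\
\tau(\ell)&=\tau_0\left[\kappa_0/\kappa(\ell)\right]^{1/3}[1+O(\alpha)].
\label{it}
\end{align}

\smallskip\leftline{\em Persistence length}\nobreak\noindent
The persistence length $\xi$ of de~Gennes and Taupin~\cite{dGT} is the scale at which
$\kappa$ has dropped to a fixed multiple of $\kt$. Equation (\ref{ik}) gives
\begin{equation}
\xi={\rm const.}\times\ell_0\left(\frac{\kt}{\kappa_0}\right)^{2/9}
\exp\left(\frac{4\pi\kappa_0}{3\kt}\right)
\left[1+O\left(\frac{\kt}{\kappa_0}\right)\right].\label{xi}
\end{equation}
For general $d$ the exponent of the prefactor is $b/d^2$. The one-loop formula
thus overestimates $\xi$ by a factor which grows without bound, although slowly,
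with $\kappa_0$. Higher loops, the molecular details and the precise
definition of $\xi$ affect only the constant and the correction term.

\smallskip\leftline{\em Vesicle sizes}\nobreak\noindent
Consider a dilute equilibrium phase of vesicles with $\ell_0\ll R\ll\xi$,
with no constraint on their volume or total mean curvature. We follow Morse and
Milner~\cite{MM} in treating position and size as collective coordinates.
Choose the center $\vec r_{\rm c}$ and the radius $R$ so that
$\nu=\ln(|\vec r-\vec r_{\rm c}|/R)$, as a function of the direction $\vec n$,
has no harmonics with $l=0,1$.

Trading these four amplitudes for $\vec r_{\rm c}$ and $R$ gives
$\d^3r_{\rm c}\,\d R/R^4$ times a Jacobian. A shift $\vec a$ of the center
changes $\nu$ by $-\e^{-\nu}\vec a\cdot(\vec n-\nabla\nu)/R$. The entries of the
Jacobian are thus integrals at most linear in $\nabla\nu$, and its one-loop
average contains no divergence and no logarithm. By eqs.~(\ref{sphere}) and (\ref{ip}),
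the number of vesicles per unit volume and per unit $\ln R$ at zero tension is
proportional to
\begin{equation}
R^{-3}\kappa(R)^2\,\e^{-8\pi\kappa_+(R)/\kt}\propto R^{-1/3}\kappa(R)^{2/3}.
\end{equation}

The number $n$ of molecules is proportional to the true area $A$. The product $\tau_0A$
does not depend on $\ell$. Choosing $\ell=R$, it equals $4\pi R^2\tau(R)$, with relative
corrections and fluctuations of order $\alpha$. Equation (\ref{it}) then gives
$R\propto n^{1/2}\kappa(R)^{1/6}$. Restoring the factor due to the chemical
potential, we obtain the size distribution
\begin{equation}
\rho(n)\propto n^{-7/6}\,\kappa(R)^{11/18}\,\e^{-n/n^*}\,[1+O(\alpha)].
\label{rho}
\end{equation}
The power $7/6$ is that of Morse and Milner. The factor
$\kappa(R)^{11/18}$ is a universal logarithmic correction to it.

\section*{Conclusions}
The second loop fixes the prefactors in eqs.~(\ref{xi}) and (\ref{rho}),
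which one loop leaves undetermined and higher loops cannot change. It also shows
that the usual flow is accurate in three dimensions: the relative correction for
$\kappa$ is $\kt/6\pi\kappa$, about five percent even at $\kappa=\kt$,
and there is none for $\okappa$. These are results of renormalized
perturbation theory. They say nothing about scales beyond $\xi$, where self-avoidance
and changes of topology matter, and they cannot exclude a transition
at strong coupling.

\appendix
\section{The height correlation function}
In the Appendices we set $\kt=1$ and
\begin{equation}
t=\frac{1}{\kappa_0},\qquad \int_k=\int\frac{\d^Dk}{(2\pi)^D},\qquad
C=\frac{\e^{\gamma_{\rm E}\eps/2}}{(4\pi)^{D/2}},\qquad \alpha_0=Ct,
\end{equation}
where $\gamma_{\rm E}$ is Euler's constant. Here we take $\tau_0=0$ and restrict
the propagator $t/k^4$ to $|k|>k_0$. We want the correlation function $G(q)$ of one
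component of $h$, up to terms of relative order $k_0^2/q^2$. Define $w$ by
\begin{equation}
w\,\delta_{ij}=\int_{|k|>k_0}\frac{k_ik_j}{k^4}
=-\int_{|k|<k_0}\frac{k_ik_j}{k^4},\qquad w=-\frac{C\bar k^{\eps}}{\eps}.
\end{equation}
The last equation defines $\bar k$; the ratio $\bar k/k_0$ is finite at $\eps=0$.

The hamiltonian is even in $h$. There is thus one tadpole at one loop, and there are four diagrams
at two loops: (a) two tadpoles on the sextic vertex; (b) two tadpoles in
series; (c) a tadpole whose line carries another tadpole; (d) the ``sunset'', in which
three lines join two quartic vertices.

Every leg of a vertex carries a derivative. A tadpole line joining
two slopes gives $tw\,\delta_{ij}\delta^{ab}$, and one with more derivatives is
suppressed by $k_0^2$. The only exception occurs in (c), where an inner integral
$\int_{|k|>k_0}1$ multiplies an outer one $\int_{|k|>k_0}k^{-4}$. Neither has a pole at $D=2$,
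so that we may ignore this term. In (d) we write each line as an unrestricted line
minus a ``soft'' one, with $|k|<k_0$. Expanding in the soft momentum, we see that a soft line
again contracts two constant slopes with the weight $tw$.

The terms in which all loop momenta are soft therefore add up to the Gaussian
propagator of a {\em tilted plane}, averaged over independent
Gaussian slopes $h^a_i$ of variance $v=tw+O(t^2)$. By eq.~(\ref{monge}) this
propagator, averaged over the $N$ components, is
\begin{equation}
\frac{t}{q^4}\left(1+\frac{\Tr u}{N}\right)\Det(1+u)^{-1/2}
\left[\hat q\cdot(1+u)^{-1}\hat q\right]^{-2}.
\end{equation}
Let $S=\Tr u$ and $U=\hat q\cdot u\hat q$. To second order in $u$ the
factor multiplying $t/q^4$ is
\begin{equation}
1+\left(\frac SN-\frac S2+2U\right)+\frac{S^2}{8}+\frac{\Tr u^2}{4}
-2\hat q\cdot u^2\hat q+3U^2-SU+\frac SN\left(2U-\frac S2\right).
\end{equation}
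Wick's theorem gives, for $v=1$,
\begin{equation}
\begin{gathered}
\langle S\rangle=D\langle U\rangle=ND,\qquad
\langle S^2\rangle=D\langle SU\rangle=ND(ND+2),\\
\langle U^2\rangle=N(N+2),\qquad
\langle\Tr u^2\rangle=D\langle\hat q\cdot u^2\hat q\rangle=ND(N+D+1).
\end{gathered}
\label{wick}
\end{equation}
The average is thus $1+c_1v+c_2v^2$, with
\begin{align}
c_1&=D+2N-\tfrac12ND=d+\left(1-\tfrac12N\right)\eps,\\
c_2&=(4-D)\left[1+\tfrac14N(D+2)-\tfrac18N^2(D-2)\right]\nonumber\\
&=2(N+1)-\left(1+\tfrac12N+\tfrac14N^2\right)\eps+O(\eps^2).
\end{align}
Diagram (c) corrects the variance to $v=tw(1+c_1tw)$.

There remain the sunset with one soft line and the sunset with none.
Denote their contributions to $q^4G/t^3$ by $s_1wq^\eps$ and $s_0q^{2\eps}$.
Inverting $G$, we obtain
\begin{equation}
\frac{1}{q^4G(q)}=\frac1t-c_1w
-t\left[c_2w^2+s_1wq^\eps+s_0q^{2\eps}+\text{finite}\right].\label{inv}
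\end{equation}
We show in Appendix B that
\begin{align}
s_1&=\frac C\eps\left[4(N+1)-(4N+6)\eps+O(\eps^2)\right],\label{s1}\\
s_0&=\frac{C^2}{\eps^2}\left[2(N+1)-\left(\tfrac{25}{4}N+3\right)\eps
+O(\eps^2)\right].\label{s0}
\end{align}
Up to finite terms, the bracket in (\ref{inv}) is therefore $C^2$ times
\begin{equation}
2(N+1)\left(\frac{q^\eps-\bar k^\eps}{\eps}\right)^2
-\frac{N^2+11N-8}{4\eps}.\label{cancel}
\end{equation}
The first term is finite. The second is $-b/2\eps$, since
$N^2+11N-8=d^2+7d-26$. As $h$ is not renormalized, $G$ must be made finite by
\begin{equation}
\frac1{\alpha_0}=\ell^{-\eps}\left[\frac1\alpha-\frac d\eps
-\frac{b\,\alpha}{2\eps}+O(\alpha^2)\right].\label{bare}
\end{equation}
Differentiating at fixed $\alpha_0$ we find
\begin{equation}
\ell\frac{\partial}{\partial\ell}\frac1\alpha
=\frac{\eps/\alpha-d-b\alpha/2}{1+b\alpha^2/2\eps}+O(\alpha^2)
=\frac\eps\alpha-d-b\alpha+O(\alpha^2),\label{beta}
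\end{equation}
which at $\eps=0$ is eq.~(\ref{fk}).

\section{The sunset integral}
\leftline{\em The vertex}\nobreak\noindent
With $\chi=-\nabla^2h$, the quartic part of $\frac12\sqrt g\,H^2$ is
\begin{equation}
L_4=\tfrac14S\chi^2+u_{ij}\,h_{ij}\cdot\chi-\tfrac12(\chi\cdot h_i)^2.
\label{L4}
\end{equation}
Integrating the middle term by parts, this becomes
$\frac12S\,\chi_i\cdot h_i-u_{ij}\,\chi_i\cdot h_j-\frac14S\chi^2
+\frac12(\chi\cdot h_i)^2$. For incoming momenta $k_1,\ldots,k_4$ let
$m_i=k_i^2$, $(ij)=k_i\cdot k_j$, and
\begin{equation}
\Phi_s=(m_1+m_2+m_3+m_4)(12)(34)+m_3m_4(12)+m_1m_2(34).
\end{equation}
Define $\Phi_t$ and $\Phi_u$ in the same way for the pairings $13|24$ and $14|23$.
The vertex is
$\delta^{ab}\delta^{ce}A_s+\delta^{ac}\delta^{be}A_t+\delta^{ae}\delta^{bc}A_u$,
where $A_s=\Phi_s-\Phi_t-\Phi_u$, and cyclically.

Let $k_4$ be the external momentum, with $m_4=1$. Summing over components,
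with the symmetry factor $1/6$, and using the symmetry among the three lines, we have
\begin{equation}
s_0=\int_{k_1}\int_{k_3}\frac{\frac12NA_s^2+A_sA_t}{(m_1m_2m_3)^2}
=\left(\frac{3N}{2}-1\right)X+(2-N)Y.\label{XY}
\end{equation}
Here $X$ and $Y$ are the same integral with numerators $\Phi_s^2$ and
$\Phi_s\Phi_t$ respectively. Any term containing $m_1^2$, $m_2^2$ or $m_3^2$ gives a
scaleless integral, and will be dropped. We need only the standard formula, for $p^2=1$,
\begin{equation}
J(\mu,\nu)=\int_k\frac{1}{k^{2\mu}(p-k)^{2\nu}}
=\frac{\Gamma(\frac D2-\mu)\Gamma(\frac D2-\nu)\Gamma(\mu+\nu-\frac D2)}
{(4\pi)^{D/2}\,\Gamma(\mu)\Gamma(\nu)\Gamma(D-\mu-\nu)}.
\label{J}
\end{equation}
In particular,
\begin{equation}
B=J(1,1)=\frac{4C}{\eps}\left[1+O(\eps^2)\right],\qquad
B'=J\left(1,1-\tfrac D2\right)=\frac C\eps\left[1+O(\eps^2)\right].
\end{equation}

\smallskip\leftline{\em The first loop}\nobreak\noindent
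We integrate over $k_1$ at fixed $p=k_1+k_2$, and measure all invariants in
units of $s=p^2$:
\begin{equation}
\sigma=\frac{m_1+m_2}{s},\quad\delta=\frac{m_1-m_2}{s},\quad
x=\frac{m_3}{s},\quad y=\frac{m_4}{s},
\end{equation}
with $\sigma'=x+y$ and $\delta'=x-y$. Dropping $m_1^2$ and $m_2^2$ amounts to setting
$\sigma^2=-\delta^2=2m_1m_2/s^2$ and $\sigma^3=0$. The integral of
$\psi(\sigma)/(m_1m_2)^2$ is $Bs^{D/2-4}{\cal L}[\psi]$, where by (\ref{J})
\begin{equation}
{\cal L}[1]=(1-\eps)(4-\eps),\qquad{\cal L}[\sigma]=2(1-\eps),\qquad
{\cal L}[\sigma^2]=2.\label{L}
\end{equation}

This already gives $s_1$. To first order in a soft momentum $k_3$ one has
$\Phi_s=\frac12(34)(m_4^2-m_1^2-m_2^2)$, which reduces to $\frac12(34)$. In the same way
$\Phi_t=-\frac12(13)$ and $\Phi_u=-\frac12(23)$. Hence $A_s=0$, $A_t=(23)$ and
$A_u=(13)$. Contracting the soft momenta in $N(A_t^2+A_u^2)+2A_tA_u$ leaves
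$w[N\sigma+1-\sigma]$. Any of the three lines may be soft, so that
\begin{equation}
s_1=\tfrac12B\,{\cal L}[1+(N-1)\sigma]=\tfrac12(1-\eps)(2N+2-\eps)B,
\end{equation}
which is eq.~(\ref{s1}).

For general $k_3$ we also set $x^2=0$, and find
\begin{equation}
4\Phi_s/s^3=f_0+f_1\sigma,\qquad f_0=x+y(1-y),\qquad f_1=(1-y)^2-2x.
\end{equation}
The other two terms depend on $z=(k_1-k_2)\cdot(k_3-k_4)/4s$. Indeed
$(13)/s$ and $(24)/s$ are equal to $z-\frac14\mp\frac14(\delta+\delta')$, while
$(14)/s$ and $(23)/s$ are equal to $-z-\frac14\mp\frac14(\delta-\delta')$. Thus
\begin{equation}
\frac{\Phi_t+\Phi_u}{s^3}=(\sigma+\sigma')
\left[2z^2+\frac{1-\delta^2-\delta'^2}{8}\right]
+\frac{\delta^2\sigma'+\delta'^2\sigma-\sigma\sigma'}{4}+z\delta\delta'.
\end{equation}
Let $\lambda=1-2\sigma+\delta^2$ and $\lambda'=1-2\sigma'+\delta'^2$. The average over the
direction of $k_1$ transverse to $p$ replaces $z$ by $-\delta\delta'/4$ and
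$z^2$ by $[\delta^2\delta'^2+\lambda\lambda'/(D-1)]/16$. The average of
$8(\Phi_t+\Phi_u)/s^3$ is therefore
\begin{equation}
W=(\sigma+\sigma')\left[(1-\delta^2)(1-\delta'^2)
+\frac{\lambda\lambda'}{1+\eps}\right]-2(\sigma-\delta^2)(\sigma'-\delta'^2).
\end{equation}
We now set $\delta^2=-\sigma^2$ and apply (\ref{L}). With $c=2-\eps$ and
$\delta'^2=y^2-2xy$, the quantities $W_0={\cal L}[W]$ and $W_1={\cal L}[\sigma W]$ are
\begin{align}
W_0&=(1-\delta'^2)[c(c+1)\sigma'+2c-2]-\lambda'(c\sigma'+2)
-4c(\sigma'-\delta'^2)\nonumber\\
&=(1-y)\left[-2\eps-\eps cy+c(c+2)y^2\right]+x\left[\eps^2+c(c+2)y^2\right],\\
\tfrac12W_1&=(1-\delta'^2)[(c-1)\sigma'+1]-\lambda'\sigma'
-2(\sigma'-\delta'^2)+\frac{\lambda'}{1+\eps}\nonumber\\
&=(1-y)\left[1-(1+\eps)y+cy^2\right]+x\left[-2-\eps+2y+cy^2\right]
+\frac{\lambda'}{1+\eps},
\end{align}
where $\lambda'=(1-y)^2-2x(1+y)$.

\smallskip\leftline{\em The second loop}\nobreak\noindent
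For a polynomial $\psi(x,y)$ define $[\psi]$ by
$\int_{k_3}s^{D/2+2}\,\psi/m_3^2=B'[\psi]$. Then
\begin{align}
X&=\frac{BB'}{16}\left\{(1-\eps)(4-\eps)[f_0^2]+4(1-\eps)[f_0f_1]
+2[f_1^2]\right\},\\
Y&=\frac{BB'}{64}\left\{[f_0W_0]+[f_1W_1]\right\}.
\end{align}
Since $B'[x^jy^n]=J(2-j,\,n+j-2-D/2)$, we have $[xy^{n-1}]=r_n$, with
\begin{equation}
r_3=1,\qquad\frac{r_{n+1}}{r_n}=\frac{6-2n+3\eps}{6-2n+\eps},\qquad
[y^n]=\frac{(3-n+\eps)(6-2n+3\eps)}{2-\eps}\,r_n.
\end{equation}
To first order in $\eps$, which is all that the flow requires, these moments are
\begin{center}
\begin{tabular}{c|cccccc}
$n$&0&1&2&3&4&5\\\hline
$[y^n]$&$9-9\eps/2$&$4+\eps$&$1+2\eps$&$0$&$3-6\eps$&$12-21\eps$\\
$[xy^n]$&$1-3\eps/2$&$1-\eps$&$1$&$3$&$3-3\eps$&
\end{tabular}
\end{center}
With $Q=(2+3\eps)(4+3\eps)$ we obtain, exactly and to first order,
\begin{equation}
\begin{aligned}
{}[f_0^2]&=4(2-3\eps^2)(4+3\eps)/Q&&\simeq4-6\eps,\\
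[f_0f_1]&=4(-4-2\eps+9\eps^2+6\eps^3)/Q&&\simeq-2+\tfrac72\eps,\\
[f_1^2]&=16(1-2\eps^2-\eps^3)/Q&&\simeq2-\tfrac92\eps,\\
[f_0W_0]&=8(32-12\eps-68\eps^2+69\eps^3+51\eps^4-18\eps^5)/Q&&\simeq32-84\eps,\\
[f_1W_1]&=16(4+8\eps-\eps^2-20\eps^3-12\eps^4)/Q&&\simeq8-2\eps.
\end{aligned}
\label{five}
\end{equation}
Therefore
\begin{equation}
X=\frac{C^2}{\eps^2}\left[3-\frac{31}{4}\eps+O(\eps^2)\right],\qquad
Y=\frac{C^2}{\eps^2}\left[\frac52-\frac{43}{8}\eps+O(\eps^2)\right].
\end{equation}
Substitution in (\ref{XY}) gives eq.~(\ref{s0}).

\section{The frame tension}
We now keep $\tau_0$, which is itself a rotationally invariant infrared cutoff.
Let $f$ be the free energy per unit projected area. For a plane of slope
$\theta$ it becomes $f\sqrt{1+\theta^2}$. The counterterms make the dependence on $\theta$
finite, and hence they make $f$ finite.

Set $m^2=t\tau_0$ and
$I=\int_k(k^2+m^2)^{-1}=-(2Cm^\eps/\eps)[1+O(\eps^2)]$. For each component,
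$\langle h_ih_j\rangle=tI\delta_{ij}/D$ and
$\langle h_{ij}\nabla^2h\rangle=-tm^2I\delta_{ij}/D$. The one-loop term of $f$ is
$Nm^2I/D$. By eqs.~(\ref{L4}) and (\ref{wick}), the two-loop terms are
\begin{align}
\frac1t\langle L_4\rangle&=tm^2I^2\left[-\frac{N^2}{4}+\frac{N^2}{D}
+\frac N2\right],\\
\tau_0\left\langle\frac{S^2}{8}-\frac{\Tr u^2}{4}\right\rangle
&=tm^2I^2\left[\frac{N^2}{8}-\frac{N^2}{4D}-\frac N4\right].
\end{align}
Hence
\begin{equation}
\frac f{\tau_0}=1+\frac ND\,tI+\left[\frac{6-D}{8D}N^2+\frac N4\right](tI)^2.
\label{frame}
\end{equation}
In $\ln(f/\tau_0)$ the coefficient of $(tI)^2$ is $Nd/8-N^2\eps/16+O(\eps^2)$.

At one loop $\tau_0=\tau(1+N\alpha/\eps)$. Choose $\ell$ so that $m\ell=1$ at
lowest order. Using (\ref{bare}) both in $t$ and in $m^\eps$, we have
$tI\simeq-(2\alpha/\eps)[1+d\alpha/\eps+(d+N)\alpha/2]$. The poles of
$\ln f$ then cancel if
\begin{equation}
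\ln\frac{\tau_0}{\tau}=\frac{N\alpha}{\eps}
+\left(\frac{Nd}{2\eps^2}+\frac{3N^2}{4\eps}\right)\alpha^2.
\end{equation}
By (\ref{beta}), $\ell\,\partial\alpha/\partial\ell=-\eps\alpha+d\alpha^2+\ldots$
Differentiating at fixed $\tau_0$ we obtain eq.~(\ref{ft}).

Finally, the coefficient of $q^4$ in $1/G$ is $1/t-c_1I/D$ at one loop.
For $m\ell=1$ it tends to $\kappa-N/4\pi$, as stated in the text.

\section{The sphere}
Let $\Omega^\circ$ be the traceless part of the curvature tensor. The
curvature energy can be written
\begin{equation}
F=\int\d A\left[\frac{D}{2(D-1)t}\,|\Omega^\circ|^2+E_0K\right],\qquad
E_0=\okappa_0+\frac{D\kappa_0}{D-1}.
\end{equation}
At $D=2$, $E_0$ is the bare value of $2\kappa_+$. We use the freedom (iii) to
take it to be a pure counterterm, and compute how the free energy depends on $R$.

Write a point of the embedding space as $R(\e^\nu\vec n,\vec y)$, with
$\vec n$ on the unit sphere $S^D$ and $\vec y\in{\bf R}^{N-1}$. The Euclidean
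metric is $R^2\e^{2\nu}[\d\vec n^2+\d\nu^2+\e^{-2\nu}\d\vec y^{\,2}]$, and the bracket is the
metric of the product of $S^D$ with an $N$-dimensional hyperbolic space. The
membrane is the graph of a map $\phi$ from the first factor to the second. We use normal
coordinates for $\phi$, with $\nu=\phi^1+O(\phi^2)$. For $d=3$ one has simply
$\phi=\nu$.

Since $\Omega^\circ$ is conformally covariant, the first term of $F$ is
\begin{equation}
\frac{D}{2(D-1)t_R}\int\sqrt{\hat g}\,\e^{\eps\nu}
\left(\hat g^{ik}\hat g^{jl}-\frac1D\hat g^{ij}\hat g^{kl}\right)
\phi_{ij}\cdot P\phi_{kl}.\label{conf}
\end{equation}
Here $t_R=tR^{-\eps}$, $\phi_{ij}$ is the covariant Hessian of the map,
$\hat g_{ij}=\gamma_{ij}+u_{ij}$ with $\gamma_{ij}$ the metric of $S^D$, and
$u$ and $P$ are built from $\phi$ as in (\ref{monge}).

\smallskip\leftline{\em One loop}\nobreak\noindent
The quadratic part of (\ref{conf}) is $\int\phi\cdot\Delta(\Delta+D)\phi/2t_R$.
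We omit its $N(D+2)$ zero modes, with $l=0,1$. The total number of modes is zero
in dimensional regularization, so that $-N(D+2)$ remain.
With $j=l+(D-1)/2$, the eigenvalues and their multiplicities are
\begin{equation}
\begin{aligned}
\Lambda_l&=\left[j^2-\tfrac14(D-1)^2\right]\left[j^2-\tfrac14(D+1)^2\right],\\
d_l&=\frac{2j^{1+\eps}}{\Gamma(D)}
\left[1+\frac{\eps(1-\eps^2)}{24j^2}+\ldots\right].
\end{aligned}
\end{equation}
At $D=2$, $\ln\Lambda_l=4\ln j-5/(2j^2)+\ldots$ The poles come from
$\sum j^{\eps-1}\simeq-1/\eps$ and $\sum j^{\eps-1}\ln j\simeq1/\eps^2$, and add up to
$N(\frac16+\frac52)/\eps$. Thus
\begin{equation}
{\cal F}_1=\frac N2\sum_{l\ge2}d_l\ln\frac{\Lambda_l}{t_R}
=\frac{8N}{3\eps}+\frac{N(D+2)}{2}\ln t_R+{\rm const.}\label{F1}
\end{equation}

\smallskip\leftline{\em Two loops}\nobreak\noindent
At coincident points $\langle\phi^2\rangle$ is finite, and
$\langle\phi^a_i\phi^b_j\rangle=t_Rw'\delta^{ab}\gamma_{ij}$, where
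$w'=-C/\eps+\text{finite}$ has the same pole as $w$. By isotropy, the traceless part $\phi^\circ_{ij}$ of the
linearized Hessian is uncorrelated with $\phi$, $\phi_k$ and $\Delta\phi$.
Its own variance is finite, because by equipartition the mean quadratic
energy is $-N(D+2)/2$. There are three contributions.
\begin{itemize}
\item[(a)] Apart from $\e^{\eps\nu}$, the expression (\ref{conf}) is even in $\phi$.
Each cubic vertex thus carries a factor $\eps$. Since a two-loop diagram has at most
a double pole, the diagrams with two cubic vertices give a finite constant. The quartic terms
generated by $\e^{\eps\nu}$ have the form $\eps\,\phi^2(\phi^\circ)^2$, and do not contribute.
\item[(b)] In the other quartic terms we write
$\phi_{ij}=\phi^\circ_{ij}+(\hat g_{ij}-u_{ij})\Delta\phi/D+O(\phi\,\phi_i\phi_j)$.
The part proportional to $\hat g_{ij}$ drops out of (\ref{conf}), so that each
quartic term contains $\phi^\circ$ once or twice. Those which contain it once
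average to zero. In the others, $\sqrt{\hat g}$, the two inverse metrics and $P$
multiply the quadratic energy by $1+(\frac12ND-2N-D)t_Rw'=1-c_1t_Rw'$,
up to finite terms. They therefore contribute $\frac12N(D+2)c_1t_Rw'$. This turns
$\ln t_R$ in (\ref{F1}) into $\ln[t_R(1+c_1t_Rw')]$, which by (\ref{bare})
is finite and equal to $\ln\alpha(R)+{\rm const.}+O(\alpha)$.
\item[(c)] The counterterm $E_0$ must be inserted in one loop. Under the Weyl rescaling from $\hat g$ to $g$,
\begin{equation}
2\int\d A\,K=R^\eps\int\sqrt{\hat g}\,\e^{\eps\nu}
\left[2\hat K+\eps(D-1)(\nabla\nu)^2\right].
\end{equation}
On the unit sphere $2\hat K=D(D-1)$, and the variation of
$2\int\sqrt{\hat g}\,\hat K$ under $\delta\hat g_{ij}=u_{ij}$ is
$\frac12\eps(D-1)\int(\nabla\phi)^2$. The fluctuations therefore multiply
$\int\d A\,K$ by
\begin{equation}
1+\eps\left(\frac N2+1\right)t_Rw'+O(\eps\alpha)
=1-\frac d2\,\alpha\left(\frac R\ell\right)^{-\eps}+O(\eps\alpha).
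\end{equation}
\end{itemize}
Let the value of $E_0\int\d A\,K$ on the undeformed sphere be
$(e_1+e_2\alpha)(R/\ell)^\eps/\eps$. Up to finite terms independent of $R$, we have
\begin{equation}
{\cal F}(R)=2N\ln\alpha(R)+\frac1\eps\left[\frac{8N}{3}-\frac d2\,e_1\alpha
+(e_1+e_2\alpha)\left(\frac R\ell\right)^\eps\right].
\end{equation}
The pole cancels for $e_1=-8N/3$ and $e_2=de_1/2$. At $\eps=0$ we are left with
\begin{equation}
{\cal F}(R)=2N\ln\alpha(R)-\frac{8N}{3}\left(1+\frac d2\,\alpha\right)
\ln\frac R\ell+{\rm const.}
\end{equation}
This proves eqs.~(\ref{sphere}) and (\ref{fp}).

\section{The semiflexible chain}
This Appendix is a check, and is not needed for the results.
At $D=1$ one has $BB'=-1/2$, and the five quantities (\ref{five}) are equal to
$4$, $-4$, $0$, $192$ and $-48$. Hence
\begin{equation}
X=-\tfrac14,\qquad Y=-\tfrac98,\qquad s_0=\tfrac34N-2.\label{one}
\end{equation}
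This means that the correlation function of the slope $\theta=\d h/\d x$
contains a term $s_0t^3/q^4$ which is independent of all infrared averages.

Now, for $D=1$ the model is a chain whose tangent diffuses on $S^N$, with generator
$-\frac12t\Delta+\tau_0+\tau_{\rm c}$ per unit arclength. The constant $\tau_{\rm c}$
depends on the regularization. Under a force $f$ one adds $-f\cos\vartheta$, where $\vartheta$ is the polar angle, and the
lowest eigenvalue must vanish. For large $f$ this gives
\begin{equation}
\tau_0+\tau_{\rm c}=f-\tfrac12N\sqrt{tf}+\tfrac1{32}N(3N-2)\,t+\ldots
\end{equation}
On the other hand, eq.~(\ref{frame}) reads
$f=\tau_0+\frac12N\sqrt{t\tau_0}+\frac1{32}N(5N+2)t$. The two agree for
$\tau_{\rm c}=N^2t/8$.

At $\tau_0=0$, translations along $x$ are thus generated by
$\frac12t\sqrt{1+\theta^2}\,(-\Delta+N^2/4)$. Referred to the flat measure
$\d^N\theta$, this operator has the Weyl symbol
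\begin{equation}
\frac t2(1+\theta^2)^{3/2}\left[p^2+(\theta\cdot p)^2\right]
+\frac t8(N+4)\,\theta^2+O(\theta^4).
\end{equation}
There is no constant term, so that dropping the energy and the infrared averages
amounts to setting $\theta=p=0$ in Weyl symbols. By the usual moment sum rule,
the coefficient of $q^{-4}$ is minus the Moyal bracket of $\dot\theta$ with $\ddot\theta$, where a dot
denotes the bracket with this generator. Per component, at $\theta=p=0$, it is
\begin{equation}
-t^3\left[\frac{N+4}{4}-\frac{11N+14}{8}+\frac{3N+22}{8}\right]
=\left(\frac34N-2\right)t^3.
\end{equation}
The three terms come from the potential, from the third-order Moyal term in
$\ddot\theta$, and from that in the last bracket. The result agrees with
eq.~(\ref{one}). Since it holds for all $N$, it tests $X$ and $Y$ separately.

\end{document}
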